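# An elementary proof of the optimal embedding theorem for fixed-dimensional subspaces of $L^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yi Li proved that, for $p\ge1$, every $d$-dimensional subspace of $L^p[0,1]$ embeds into $\ell_p^N$ with distortion $1+\varepsilon$ and $N\le C_{d,p}\,\varepsilon^{-2(d-1)/(d+2p)}$. We give a short, self-contained proof that uses only calculus and linear algebra. The combinatorial geometry of earlier proofs is replaced by pulling back a cubical grid under one explicit monotone map. The required partial colouring is the maximizer of one explicit polynomial. The same proof covers all $p>1/2$.

## 1. Introduction

Fix an integer $d\ge2$ and a real number $p>1/2$, and put

$$
n=d-1,\qquad \gamma=\frac{d+2p}{2(d-1)}=\frac12+\frac{p+1/2}{n}.
$$

Scalars are real, and $|\cdot|$ is the Euclidean norm. For $p<1$, $\|\cdot\|_p$ is the usual quasi-norm. The letters $c,C,C_0,C_1,m_0$ denote positive constants depending only on $d$ and $p$. The value of $C$ may change from one occurrence to the next.

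**Theorem 1 (embedding).** *Let $E$ be a $d$-dimensional subspace of $L^p[0,1]$, and let $0<\varepsilon<1/2$. There are an integer*

$$
N\le C\,\varepsilon^{-2(d-1)/(d+2p)}
$$

*and a linear map $S:E\to\ell_p^N$ such that $\|g\|_p\le\|Sg\|_p\le(1+\varepsilon)\|g\|_p$ for all $g\in E$.*

For a Borel probability measure $\mu$ on $\mathbb S^{d-1}$, write $F_\mu(u)=\int|\langle u,y\rangle|^p\,d\mu(y)$.

**Theorem 2 (sparsification).** *For every such $\mu$ and every integer $N\ge1$, there is a probability measure $\nu$, supported on at most $N$ points of $\operatorname{supp}\mu$, such that*

$$
\sup_{u\in\mathbb S^{d-1}}|F_\nu(u)-F_\mu(u)|\le CN^{-\gamma}.
$$

For $p\ge1$, these statements contain both main theorems of Li [9, Theorems 1.1 and 1.2].

### Previous results

For $p=1$, the problem is to approximate zonoids by zonotopes. Bourgain, Lindenstrauss and Milman [3] proved the matching lower bound. Bourgain and Lindenstrauss [2] attained it for the Euclidean ball up to logarithmic factors. Matoušek [12] proved the sharp upper bound for all zonoids when $d\ge5$. Siegel [17] settled $d=3,4$ and proved an analogous bound for the integer powers $t_+^k$.

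Li, Lin and Woodruff [10] extended the lower bound to every $p\ge1$ that is not an even integer, so Theorem 1 is optimal for those $p$. They also obtained the upper bound for integer $p$ up to logarithmic factors. Li [9] then proved the sharp upper bound for all $p\ge1$. To my knowledge, that is the only previous proof in this generality.

The recent bounds $N=O_p(d/\varepsilon^2)$ of Reis and Rothvoss [15] for $p=1$, and of Dai and Kosov [5] for $1<p<2$, concern the dependence on $d$. They do not give the exponent $1/\gamma<2$ of Theorem 1.

### What is new

The contribution is a simpler proof. No result from the references is used in it.

| Task | Proof in [9] | Proof here |
|---|---|---|
| Approximate the $p$-th power | Jackson's theorem in $L^1$, moduli of smoothness, integration over equatorial bands | Taylor's formula (Lemma 3) |
| Discretize the directions | Sign-pattern bounds, low-crossing matchings, Haussler's packing lemma [7] | Preimages of a grid under a monotone map (Lemma 4) |
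| Find a partial colouring | Gaussian measure, Šidák's inequality, Rothvoss's theorem [16] | The second derivative test (Lemma 5) |
| Reduce the support | Two nested iterations, with control of all weights | One iteration |

The main new step is Lemma 4. It removes the need for a combinatorial packing lemma, which the proofs in [12, 17] use even for $p=1$. As a by-product we obtain the range $1/2<p<1$, which is not treated in [9]. We do not address the running-time remarks of [9].

Several ideas are borrowed.

- The scheme of partial colouring, chaining and repeated support reduction is Matoušek's [12].
- Taylor expansion in the direction variable, and reweighting only the lighter atoms, appear in Siegel [17]. Cancelling a polynomial part exactly by linear constraints follows Li [9].
- The map in Lemma 4 is Minty's parametrization of a monotone operator [13]. Dudley [6] and Bronshtein and Ivanov [4] used a similar device to approximate convex bodies.
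- Up to constants, Lemma 5 is a consequence of the Lovett–Meka theorem [11]. Our proof of it is a static version of potential-function arguments such as those in [1, 8, 14].

### Outline

Given $m$ vectors $a_i$ in the unit ball, we look for a partial colouring $x$ that makes $\sum_i x_i|\langle a_i,u\rangle|^p$ uniformly small. By homogeneity, we may let $u$ range over the boundary of $[-K,K]^d$, where $K^n$ is a small multiple of $m$.

We cut this boundary into $O(K^n)$ cells. On each cell, the vector $(|\langle a_i,u\rangle|^p)_{i\le m}$ is a polynomial in $u$ plus a remainder of norm $O(\sqrt{m/K})$. The colouring annihilates the polynomials and has inner product $O(\sqrt{m/K})$ with every remainder. Scaling back to the unit sphere gives the bound $K^{-p}\sqrt{m/K}\asymp m^{1-\gamma}$.

## 2. Three lemmas

Define

$$
w(t)=\begin{cases}|t|^{2p-2},&0<|t|\le1,\\ t^{-2},&|t|>1,\end{cases}
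\qquad\qquad \psi(t)=\int_0^t w(\tau)\,d\tau .
$$

Since $p>1/2$, the function $w$ is integrable on $\mathbb R$. Hence **$\psi$ is bounded and increasing**. Put

$$
\Delta(t,t')=(t-t')\bigl(\psi(t)-\psi(t')\bigr)\ge0 .
$$

**Lemma 3 (Taylor remainders).** *For every $s\in\mathbb R$ there is a polynomial $P_s$ of degree at most $\lceil p\rceil$ such that $r_s(t)=|t|^p-P_s(t)$ satisfies $r_s(s)=0$ and*

$$
|r_s(t)-r_s(t')|^2\le C_0\,\Delta(t,t')\qquad\text{for all }t,t'\in[s-1,s+1].
$$

*Proof.* If $|s|\le2$, let $P_s$ be the constant $|s|^p$. Then $r_s'(t)^2=p^2|t|^{2p-2}\le Cw(t)$ for $0<|t|\le3$.

If $|s|>2$, let $P_s$ be the Taylor polynomial of $|t|^p$ at $s$ of degree $\lceil p\rceil$. Any $t,\xi\in[s-1,s+1]$ satisfy $|t|,|\xi|>1$ and $|t|\le3|\xi|$. Taylor's formula, applied to the derivative, therefore gives

$$
|r_s'(t)|\le C\max_{|\xi-s|\le1}|\xi|^{\,p-\lceil p\rceil-1}\le \frac C{|t|}.
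$$

In both cases $r_s$ is absolutely continuous, and $(r_s')^2\le C_0w$ almost everywhere on $[s-1,s+1]$. For $t'<t$, the Cauchy–Schwarz inequality gives

$$
|r_s(t)-r_s(t')|^2\le(t-t')\int_{t'}^t r_s'(\tau)^2\,d\tau\le C_0\,\Delta(t,t').\qquad\blacksquare
$$

**Lemma 4 (partitions).** *Let $a_1,\dots,a_m\in\mathbb R^d$ satisfy $|a_i|\le1$. Let $K\ge1$ and $U=\{u\in\mathbb R^d:\|u\|_\infty=K\}$. There are partitions $\mathcal Q_0,\mathcal Q_1,\dots$ of $U$, each refining the previous one, such that $\mathcal Q_j$ has at most $C_1(2^jK)^n$ cells and*

$$
D(u,u'):=|u-u'|^2+\frac Km\sum_{i=1}^m\Delta\bigl(\langle a_i,u\rangle,\langle a_i,u'\rangle\bigr)\le4^{-j}
$$

*whenever $u,u'$ lie in the same cell of $\mathcal Q_j$.*

*Proof.* Define

$$
T(u)=u+\frac Km\sum_{i=1}^m\psi(\langle a_i,u\rangle)\,a_i .
$$

Then $D(u,u')=\langle T(u)-T(u'),\,u-u'\rangle$. Since $\psi$ is bounded, $\|T(u)\|_\infty\le CK$ on $U$.

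Split $U$ into $2d$ disjoint pieces, each contained in a facet of the cube $[-K,K]^d$. We partition each piece separately. One coordinate of $u$ is constant on the piece. Let $\widehat T(u)\in[-CK,CK]^n$ be $T(u)$ with that coordinate deleted. For $u,u'$ in the piece, that coordinate of $u-u'$ vanishes, so

$$
D(u,u')\le|\widehat T(u)-\widehat T(u')|\,|u-u'|\le|\widehat T(u)-\widehat T(u')|\,\sqrt{D(u,u')}.
$$

Thus $D(u,u')\le|\widehat T(u)-\widehat T(u')|^2$.

The cubes $2^{-j}n^{-1/2}\bigl(z+[0,1)^n\bigr)$, $z\in\mathbb Z^n$, have diameter $2^{-j}$, and they form nested partitions of $\mathbb R^n$ as $j$ increases. At most $C(2^jK)^n$ of them meet the range of $\widehat T$. Take their nonempty preimages under $\widehat T$ as the cells of $\mathcal Q_j$. $\blacksquare$

**Lemma 5 (partial colouring).** *Let $q\ge4$ be an even integer and let $\sigma>0$. Let $V\subset\mathbb R^m$ be a subspace with $\dim V\le m/4$, and let $(v_k)$ be a finite or countable family in $\mathbb R^m$ with*

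$$
\sum_k|v_k|^q\le m\sigma^q .
$$

*Then some $x\in[-1,1]^m\cap V^\perp$ has at least $m/4$ coordinates equal to $\pm1$ and satisfies $|\langle x,v_k\rangle|\le3q\sigma$ for all $k$.*

*Proof.* After rescaling the $v_k$, we may assume $\sigma=1/(3q)$. The set

$$
B=\{x\in[-1,1]^m\cap V^\perp:\ |\langle x,v_k\rangle|\le1\text{ for all }k\}
$$

is compact and contains $0$. Only finitely many of its constraints matter, because those with $|v_k|\le m^{-1/2}$ hold on the whole cube. Let $x$ maximize

$$
\Phi(x)=|x|^2-4\sum_k\langle x,v_k\rangle^q
$$

over $B$. Here $\Phi$ is a polynomial, since the series defining its coefficients converge absolutely. From $\Phi(x)\ge\Phi(0)=0$ we get

$$
\sum_k\langle x,v_k\rangle^q\le m/4. \tag{1}
$$

In particular, $|\langle x,v_k\rangle|=1$ for at most $m/4$ indices $k$.

Suppose that fewer than $m/4$ coordinates of $x$ equal $\pm1$. Let $W$ be the space of all $h\in V^\perp$ that vanish on these coordinates and are orthogonal to every $v_k$ with $|\langle x,v_k\rangle|=1$. Counting linear conditions gives $\dim W>m/4$.

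For a unit vector $h\in W$, we have $x+th\in B$ whenever $|t|$ is small. Hence

$$
0\ge\frac{d^2}{dt^2}\Phi(x+th)\Big|_{t=0}=2-4q(q-1)\sum_k\langle x,v_k\rangle^{q-2}\langle h,v_k\rangle^2 .
$$

Sum this over an orthonormal basis of $W$, and then use Hölder's inequality and (1):

$$
\begin{aligned}
\dim W&\le2q^2\sum_k\langle x,v_k\rangle^{q-2}|v_k|^2\\
&\le2q^2\Bigl(\sum_k\langle x,v_k\rangle^q\Bigr)^{1-2/q}\Bigl(\sum_k|v_k|^q\Bigr)^{2/q}
\le2q^2\sigma^2m=\frac{2m}9 .
\end{aligned}
$$

This contradicts $\dim W>m/4$. $\blacksquare$

## 3. Balancing $p$-th powers

**Proposition 6.** *There is a constant $m_0$ with the following property. If $m\ge m_0$ and $a_1,\dots,a_m\in\mathbb R^d$ satisfy $|a_i|\le1$, then some $x\in[-1,1]^m$ has at least $m/4$ coordinates equal to $\pm1$ and satisfies*

$$
\sum_{i=1}^m x_i|a_i|^p=0,\qquad\quad
\sup_{u\in\mathbb S^{d-1}}\Bigl|\sum_{i=1}^m x_i|\langle a_i,u\rangle|^p\Bigr|\le Cm^{1-\gamma}.
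$$

*Proof.* Let $b=\binom{d+\lceil p\rceil}{d}$, the number of monomials of degree at most $\lceil p\rceil$ in $d$ variables. Choose $c>0$ so that

$$
(1+bC_1)\,c\le\tfrac14\qquad\text{and}\qquad 2^dC_1c\le1 .
$$

Set $m_0=1/c$ and

$$
K=(cm)^{1/n}\ge1,\qquad \sigma=\sqrt{C_0m/K}.
$$

Take $U$ and the partitions $\mathcal Q_j$ from Lemma 4. For each $j$, choose one point in every cell of $\mathcal Q_j$, and let $\pi_j(u)$ be the chosen point of the cell containing $u$.

**Step 1: remove a piecewise polynomial.** For $u\in U$, put $s_i=\langle a_i,\pi_0(u)\rangle$ and define vectors in $\mathbb R^m$ by

$$
f(u)=\bigl(|\langle a_i,u\rangle|^p\bigr)_i,\qquad
P(u)=\bigl(P_{s_i}(\langle a_i,u\rangle)\bigr)_i,\qquad
R(u)=\bigl(r_{s_i}(\langle a_i,u\rangle)\bigr)_i .
$$

Then $f=P+R$ and $R(\pi_0(u))=0$.

On each cell of $\mathcal Q_0$ the numbers $s_i$ are constant. There, $P$ is a polynomial in $u$ of degree at most $\lceil p\rceil$, with $b$ coefficient vectors in $\mathbb R^m$. Let $V$ be the span of these coefficient vectors, over all cells of $\mathcal Q_0$, together with the vector $(|a_i|^p)_i$. Then $P(u)\in V$ for all $u\in U$, and

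$$
\dim V\le1+bC_1K^n\le(1+bC_1)\,cm\le m/4 .
$$

**Step 2: bound the remainder.** Suppose $u,u'$ lie in the same cell of $\mathcal Q_j$. They then lie in the same cell of $\mathcal Q_0$, which has Euclidean diameter at most $1$ by Lemma 4. So they have the same $s_i$, and both $\langle a_i,u\rangle$ and $\langle a_i,u'\rangle$ lie in $[s_i-1,s_i+1]$. Lemmas 3 and 4 give

$$
|R(u)-R(u')|^2\le C_0\sum_{i=1}^m\Delta\bigl(\langle a_i,u\rangle,\langle a_i,u'\rangle\bigr)\le4^{-j}\sigma^2. \tag{2}
$$

In particular, $R(\pi_j(u))\to R(u)$ as $j\to\infty$. Telescoping, we obtain

$$
R(u)=\sum_{j\ge0}2^{-j/2}v_j(u),\qquad\text{where}\quad
v_j(u)=2^{j/2}\bigl(R(\pi_{j+1}(u))-R(\pi_j(u))\bigr). \tag{3}
$$

The vector $v_j(u)$ depends only on the cell $Q\in\mathcal Q_{j+1}$ containing $u$. Call it $v_{j,Q}$. The points $\pi_{j+1}(u)$ and $\pi_j(u)$ lie in the same cell of $\mathcal Q_j$, so (2) gives $|v_{j,Q}|\le2^{-j/2}\sigma$.

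**Step 3: colour.** Take $q=2d=2(n+1)$. Then

$$
\sum_{j\ge0}\ \sum_{Q\in\mathcal Q_{j+1}}|v_{j,Q}|^q
\le\sum_{j\ge0}C_1\,2^{(j+1)n}K^n\,2^{-j(n+1)}\sigma^q
=2^dC_1c\,m\sigma^q\le m\sigma^q .
$$

Lemma 5 gives $x\in[-1,1]^m\cap V^\perp$ with at least $m/4$ coordinates equal to $\pm1$ and with $|\langle x,v_{j,Q}\rangle|\le6d\sigma$ for all $j$ and $Q$.

Since $x\perp V$, we have $\sum_ix_i|a_i|^p=0$ and $\langle x,P(u)\rangle=0$. By (3), for every $u\in U$,

$$
|\langle x,f(u)\rangle|=|\langle x,R(u)\rangle|\le6d\sigma\sum_{j\ge0}2^{-j/2}\le21d\sigma .
$$

Finally, let $u\in\mathbb S^{d-1}$, and apply this bound to $Ku/\|u\|_\infty\in U$. Since $\|u\|_\infty\le1$, homogeneity gives

$$
\Bigl|\sum_{i=1}^m x_i|\langle a_i,u\rangle|^p\Bigr|\le21d\,\sigma K^{-p}\le Cm^{1/2}K^{-p-1/2}\le Cm^{1-\gamma}.\qquad\blacksquare
$$

## 4. Proofs of the theorems

*Proof of Theorem 2.* We may assume $N\ge2m_0$. Otherwise any point mass in $\operatorname{supp}\mu$ will do, because $0\le F_\mu,F_\nu\le1$ on the sphere.

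We may also assume that $\mu$ has finite support. Indeed, move the mass of $\mu$ to the nearest points of a sufficiently fine finite net in $\operatorname{supp}\mu$. By uniform continuity, this changes $F_\mu$ by at most $N^{-\gamma}$ on the sphere.

Let $\mu=\sum_{i=1}^M\rho_i\delta_{z_i}$ with $M>N$ and $0<\rho_1\le\dots\le\rho_M$. Put $m=\lceil M/2\rceil\ge m_0$. For $i\le m$ we have $\rho_i\le1/(M-m+1)\le2/M$. Proposition 6 therefore applies to the vectors

$$
a_i=(M\rho_i/2)^{1/p}z_i,\qquad i\le m,
$$

and gives $x\in[-1,1]^m$. Replacing $x$ by $-x$ if necessary, we may assume that at least $m/8\ge M/16$ of its coordinates equal $-1$. Set

$$
\mu'=\mu+\sum_{i=1}^m x_i\rho_i\delta_{z_i}.
$$

This is a probability measure, because $x_i\ge-1$ and $\sum_i x_i\rho_i=\frac2M\sum_i x_i|a_i|^p=0$. It is supported on at most $15M/16$ of the points $z_i$. For $u\in\mathbb S^{d-1}$,

$$
|F_{\mu'}(u)-F_\mu(u)|=\frac2M\Bigl|\sum_{i=1}^m x_i|\langle a_i,u\rangle|^p\Bigr|\le CM^{-\gamma}.
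$$

Repeat this step until at most $N$ atoms remain. Read backwards, the support sizes at which the step is applied are at least $N,\ \frac{16}{15}N,\ (\frac{16}{15})^2N,\dots$ in turn. The total error is therefore at most

$$
CN^{-\gamma}\sum_{j\ge0}(15/16)^{j\gamma}\le CN^{-\gamma}.\qquad\blacksquare
$$

*Proof of Theorem 1.* We first choose an Auerbach basis of $E$. By compactness, there are $g_1,\dots,g_d\in E$ with $\|g_l\|_p=1$ whose determinant, relative to a fixed basis of $E$, has the largest possible absolute value. They form a basis. If $g=\sum_lu_lg_l\ne0$, then replacing $g_l$ by $g/\|g\|_p$ multiplies the determinant by $u_l/\|g\|_p$. Maximality gives

$$
\|g\|_p\ge\|u\|_\infty\ge d^{-1/2}|u|. \tag{4}
$$

Let $G=(g_1,\dots,g_d):[0,1]\to\mathbb R^d$, and put

$$
A=\int_0^1|G(t)|^p\,dt\le d^{p/2}\sum_{l=1}^d\|g_l\|_p^p=d^{1+p/2}.
$$

Let $\mu$ be the image of the probability measure $A^{-1}|G(t)|^p\,dt$ under the map $G/|G|$, defined where $G\ne0$. For $g=\sum_lu_lg_l$ we have $\|g\|_p^p=AF_\mu(u)$. By (4), $F_\mu\ge d^{-p-1}$ on $\mathbb S^{d-1}$.

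Put $\eta=\varepsilon/5$. Theorem 2 gives $\nu=\sum_{i=1}^N\omega_i\delta_{y_i}$ with $N\le C\varepsilon^{-1/\gamma}$ and $|F_\nu-F_\mu|\le\eta\,d^{-p-1}$ on the sphere. By homogeneity,

$$
(1-\eta)F_\mu\le F_\nu\le(1+\eta)F_\mu\qquad\text{on }\mathbb R^d .
$$

For $g=\sum_lu_lg_l$, define

$$
Sg=\Bigl(\Bigl(\frac{A\omega_i}{1-\eta}\Bigr)^{1/p}\langle u,y_i\rangle\Bigr)_{i=1}^N .
$$

Then $S$ is linear and $\|Sg\|_p^p=AF_\nu(u)/(1-\eta)$. Hence

$$
\|g\|_p\le\|Sg\|_p\le\Bigl(\frac{1+\eta}{1-\eta}\Bigr)^{1/p}\|g\|_p .
$$

Since $1/p<2$ and $\eta<1/10$, the last factor is at most $1+4\eta/(1-\eta)^2\le1+5\eta=1+\varepsilon$. As $1/\gamma=2(d-1)/(d+2p)$, the theorem follows. $\blacksquare$
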